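\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of Kaliman's analytic extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kaliman, two closed algebraic embeddings of an affine variety $X$ into $\C^n$, $n\geq 2$, differ by a holomorphic automorphism whenever $n>\max(2\dim X,\dim TX)$. We give a short elementary proof, in which both embeddings are moved in general directions until they coincide. A supplement shows that the condition on $TX$ can be dropped when the singularities of $X$ are isolated, in particular for curves.
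\end{abstract}

\subjclass[2020]{14R10, 32M17}
\maketitle

\section*{Introduction}

Let $X$ be an affine algebraic variety over $\C$ and let $TX$ be the total space of its Zariski tangent bundle. For $n>\max(2\dim X+1,\dim TX)$ a closed embedding of $X$ into $\C^n$ is unique up to algebraic automorphisms of $\C^n$ \cite{Ka91}, \cite{Sr}. According to a recent preprint of Fedorov \cite{Fe}, this fails for $n=2\dim X+1$, already for smooth curves. Kaliman showed that holomorphic automorphisms do suffice in this dimension, first for lines in $\C^3$ \cite{Ka92} and then in general \cite{Ka15}. The smooth case was obtained independently by Feller and Stampfli \cite{FS}. Our purpose is to give a simpler proof of Kaliman's theorem.

\begin{thm}\label{main}
Let $X_1$ and $X_2$ be closed algebraic subvarieties of $\C^n$, $n\geq 2$.\footnote{The assumption $n\geq 2$ is tacit in \cite{Ka15}. It excludes only finite subsets of $\C$, for which the statement is false.} If $n>\max(2\dim X_1,\dim TX_1)$, then every isomorphism $\Psi:X_1\to X_2$ is the restriction of a holomorphic automorphism of $\C^n$.
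\end{thm}

The proofs in \cite{Ka15} and \cite{FS} replace the coordinates of one embedding by those of the other, one at a time. Each step needs a projection to $\C^{n-1}$ with only transversal double points. This projection must retain the coordinates already replaced, so it is not a general one. Most of the work goes into bringing such projections into general position, with the help of automorphisms with prescribed derivatives.

We move both embeddings instead, and annihilate the coordinates of their \emph{difference} one at a time. Then only projections in general directions occur, and the work just described disappears. I have not found this device in the literature. The individual move rests on Kaliman's idea of correcting the values at double points by an exponential factor (\cite{Ka92}; see also \cite[Proposition 2.1]{Ka15} and \cite[Proposition 2.1]{FS}). We give it a form that needs neither transversality nor Cartan's extension theorem, but only interpolation in one variable.

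The proof of Theorem \ref{main} is contained entirely in Sections 1 and 2. Section 3 is a supplement, in which the same method gives the following.

\begin{thm}\label{isolated}
In Theorem \ref{main} one may replace $\dim TX_1$ by $\dim T(X_1\setminus S)$, where $S$ is any finite subset of $X_1$. In particular, $n>2\dim X_1$ suffices when the singularities of $X_1$ are isolated.
\end{thm}

For curves this is the second theorem of \cite{Ka15}. The closing remark of that paper states it in all dimensions under an additional local assumption at the points of $S$.

\section{Good projections}

\begin{nota}\label{nota}
Throughout, $n\geq 2$ and $X$ is a reduced affine variety of dimension $d$, not necessarily irreducible or of pure dimension. An \emph{embedding} is a closed algebraic embedding $X\to\C^n$. For morphisms $f,g:X\to\C^n$ we write $f\sim g$, and call them \emph{equivalent}, if $g=\Phi\circ f$ for a holomorphic automorphism $\Phi$ of $\C^n$. A property holds for a \emph{general} vector if it holds on a nonempty Zariski open set.

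Put $A=\C[w_1,\ldots,w_{n-1}]$ and $B=\C[X]$. A morphism $p:X\to\C^{n-1}$ makes $B$ an $A$-module, and we consider the quotient module
$$M_p=B/p^*A.$$
Given a nonzero $c\in\C^n$, choose linear coordinates $(w,\zeta)\in\C^{n-1}\times\C$ in which $c=(0,1)$. An embedding then takes the form $f=(p,u)$, and we call $p$ the \emph{projection of $f$ along $c$}. Note that $f+vc=(p,u+v)$ for every $v\in B$.
\end{nota}

The automorphisms needed for Theorem \ref{main} all come from the next lemma.

\begin{lem}\label{exp}
Suppose that $\dim_\C M_p<\infty$. Let $u\in B$ and $a,b\in A$, with $aM_p=M_p$. Then $(p,u)\sim(p,\,a(p)u+b(p))$.
\end{lem}

\begin{proof}
Let $q$ be the characteristic polynomial of multiplication by $a$ on $M_p$. Then $q(0)\neq 0$, and by the Cayley--Hamilton theorem $q(a(p))u=r(p)$ for some $r\in A$. Choose a polynomial $h(t)$ that agrees with a branch of $\log t$ at each root of $q$, up to the multiplicity of the root. Then
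$$t=e^{h(t)}+\lambda(t)q(t)$$
with an entire function $\lambda$. Substituting $t=a(p)$ and multiplying by $u$, we see that the automorphism
$$(w,\zeta)\mapsto\bigl(w,\ e^{h(a(w))}\zeta+\lambda(a(w))r(w)+b(w)\bigr)$$
takes $(p,u)$ to $(p,\,a(p)u+b(p))$.
\end{proof}

\begin{defi}\label{good}
A morphism $p:X\to\C^{n-1}$ is \emph{good}\footnote{The word is borrowed from \cite{FS}, where transversality is required as well.} if

(a) $p$ is finite;

(b) the differential of $p$ is injective on $T_xX$ for every $x\in X$;

(c) there are only finitely many pairs $x\neq y$ with $p(x)=p(y)$;

(d) every fiber of $p$ has at most two points.
\end{defi}

\begin{prop}\label{exchange}
Let $p$ be good, and let $u,u'\in B$ be such that $(p,u)$ and $(p,u')$ are injective. Then these two maps are equivalent embeddings.
\end{prop}

\begin{proof}
Let $\m_w\subset A$ be the ideal of a point $w$. By (a) and (b) the scheme-theoretic fiber over $w$ is finite and has zero tangent spaces, so it is reduced. Therefore
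\begin{equation}\label{fiber}
M_p/\m_wM_p=\{\text{functions on the set }p^{-1}(w)\}/\{\text{constants}\}.
\end{equation}
By (c) this space is zero for all but finitely many $w$. By (d) and injectivity it is spanned by the class of $u$, and also by the class of $u'$. The module $M_p$ is finitely generated, so Nakayama's lemma shows that it has finite support, whence $\dim_\C M_p<\infty$, and that each of $u$ and $u'$ generates it.

Thus $B=(p^*A)[u]=(p^*A)[u']$, and both maps are embeddings. Since $u$ generates $M_p$, we can write $u'=a(p)u+b(p)$ with $a,b\in A$. Since $u'$ generates it too, $aM_p=M_p$. Now Lemma \ref{exp} applies.
\end{proof}

The next lemma is classical in nature. Part (d) is a version of the trisecant lemma, and we prove it by the traditional method of differentiating a family of secants (cf.\ \cite{Ra}).

\begin{lem}\label{general}
Let $f$ be an embedding and $n>2d$. Then the projection of $f$ along a general vector $c$ satisfies {\rm (a)}, {\rm (c)} and {\rm (d)}. It also satisfies {\rm (b)} on any given Zariski open $U\subset X$ with $\dim TU<n$.
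\end{lem}

\begin{proof}
Identify $X$ with $f(X)$.

(a) Take a nonzero polynomial vanishing on $X$. If its leading form does not vanish at $c$, then up to a constant factor this polynomial is monic in $\zeta$. So $p$ is finite.

(b) The map $TU\to\C^n$, $(x,\xi)\mapsto\xi$, is not dominant, so a general $c$ is not in its image.

(c) The source of the map $X\times X\times\C\to\C^n$, $(x,y,t)\mapsto t(y-x)$, has dimension $2d+1\leq n$. Hence its fiber over a general $c$ is finite or empty. Every pair $x\neq y$ with $p(x)=p(y)$ occurs in this fiber.

(d) Let $Z$ be the variety of all $(c,x,t_1,t_2)\in\C^n\times X\times\C^2$ such that $0,t_1,t_2$ are distinct and $x+t_1c,\ x+t_2c\in X$. We must show that the projection of $Z$ to the first factor is not dominant. If it is, then by generic smoothness it has a holomorphic section $x(c),t_1(c),t_2(c)$ over some ball. The maps $x(c)$ and $x(c)+t_i(c)c$ take values in $X$, so their differentials have rank at most $d$. At a fixed point of the ball these differentials are $L$ and $L+t_i\,\mathrm{id}+c\otimes dt_i$, where $L$ is an endomorphism of $\C^n$. Hence
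$$\rk L\leq d,\qquad \rk(L+t_i\,\mathrm{id})\leq d+1\quad(i=1,2).$$
Since $0,t_1,t_2$ are distinct, the kernels of these three operators form a direct sum. Thus $(n-d)+2(n-d-1)\leq n$, that is, $2n\leq 3d+2$. Together with $2d\leq n-1$ this gives $n\leq 1$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{prop}\label{move}
Let $n>\max(2d,\dim TX)$, let $f$ be an embedding, and let $v\in B$. Then for a general $c\in\C^n$ the map $f+vc$ is an embedding equivalent to $f$.
\end{prop}

\begin{proof}
If $f+vc$ takes the same value at points $x\neq y$, then $v(x)\neq v(y)$ and
$$c=\frac{f(y)-f(x)}{v(x)-v(y)}.$$
Such vectors lie in a subvariety of dimension at most $2d<n$. So for a general $c$ the map $f+vc$ is injective, and by Lemma \ref{general} the projection $p$ of $f$ along $c$ is good. Apply Proposition \ref{exchange} to $f=(p,u)$ and $f+vc=(p,u+v)$.
\end{proof}

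\begin{proof}[Proof of Theorem \ref{main}]
Put $X=X_1$, let $f$ be the inclusion of $X$ into $\C^n$, and let $g:X\to\C^n$ be given by $\Psi$. We have to show that $f\sim g$. Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$. Fix $i$ and let $v=g_i-f_i$ be the $i$-th coordinate of $g-f$. Two nonempty Zariski open subsets of $\C^n$ meet, so by Proposition \ref{move} there is a vector $c$ for which both
$$f'=f+vc\qquad\text{and}\qquad g'=g+v(c-e_i)$$
are embeddings, with $f'\sim f$ and $g'\sim g$. Their difference is
$$g'-f'=(g-f)-ve_i.$$
Thus replacing $(f,g)$ by $(f',g')$ makes the $i$-th coordinate of the difference zero and does not change its other coordinates. After this has been done for $i=1,\ldots,n$, the two embeddings coincide.
\end{proof}

\begin{rem}
If moreover $n>2d+1$, then the fiber in part (c) of Lemma \ref{general} is empty, so $M_p=0$. In Lemma \ref{exp} we may then take $h=0$ and $\lambda=t-1$, and all our automorphisms are polynomial. This recovers the algebraic theorem of \cite{Ka91}, \cite{Sr} over $\C$.
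\end{rem}

\section{The case of isolated singularities}

As in \cite[Section 3]{Ka15}, the plan is to match the jets of the two embeddings at the exceptional points first.

\begin{conv}\label{conv}
Let $n>2d$ and let $S\subset X$ be a finite set with $\dim T(X\setminus S)<n$. Shrinking $S$, we assume that $\dim T_sX=n$ for all $s\in S$. By Theorem \ref{main} we may assume that $S$ is nonempty, and so $d\geq1$. Let $\m\subset B$ be the ideal of $S$.
\end{conv}

We use two more consequences of Nakayama's lemma. First, for a finite $p$, formula \eqref{fiber} holds at every $w$ over which the differential of $p$ is injective. So $\dim_\C M_p<\infty$ whenever $p$ satisfies (a) and (c), and satisfies (b) outside a finite set. Second, a finite morphism equivalent to an embedding is an embedding, because its nonempty fibers are single reduced points.

\begin{prop}\label{close}
For every embedding $f$ there is an integer $N\geq 2$ such that every embedding $g$ congruent to $f$ modulo $\m^N$ is equivalent to $f$.
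\end{prop}

\begin{proof}
Consider first an arbitrary embedding, written as $(p,u)$ with $p$ its projection along a general vector. By Lemma \ref{general}, $M=M_p$ is finite-dimensional. Write $M=M'\oplus M''$, where $M'$ is supported in $p(S)$ and $M''$ outside $p(S)$. The vectors $t(x-s)$, with $t\in\C$, $x\in X$ and $s\in S$, lie in a variety of dimension at most $d+1<n$, so $p^{-1}(p(S))=S$. By the Nullstellensatz the ideal $\Ann(M')B$ contains a power of $\m$. Therefore the image $M_j$ of $\m^j$ in $M$ lies in $M''$ for large $j$.

The decreasing sequence $M_j$ stabilizes, so for all large $k$ we have
\begin{equation}\label{star}
\m^k\subset p^*A+\m^{2k}.
\end{equation}
Let $k$ be any positive integer satisfying \eqref{star}, and put $I=\m^k$. Then $I=(I\cap p^*A)+I^2$, whence $I^j\subset p^*A+I^{j+1}$ for all $j\geq 1$. So $M_k=M_{2k}=M_{3k}=\cdots\subset M''$.

Suppose now that $v\in\m^k$ and that $(p,u+v)$ is injective. The classes of $u$ and $u+v$ have the same component in $M'$. By \eqref{fiber} and (d), each of their components in $M''$ generates $M''$. By the Chinese remainder theorem, some $a\in A$ acts as the identity on $M'$ and takes the class of $u$ to that of $u+v$. Then $aM=M$, and by Lemma \ref{exp} the map $(p,u+v)$ is an embedding equivalent to $(p,u)$.

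Return to $f$. Let $E_k$ be the set of $c\notin\{0,e_1,\ldots,e_n\}$ such that the projections of $f$ along $c,c-e_1,\ldots,c-e_n$ all satisfy \eqref{star}. The union of the sets $E_k$ contains a nonempty Zariski open set. By Baire's theorem one of them is Zariski dense. Fix such a $k$ and put $N=2k$. Condition \eqref{star} depends only on $p$ modulo $\m^N$. Now run the $n$ steps in the proof of Theorem \ref{main}, choosing each time a sufficiently general $c$ in $E_k$. At every step $v\in\m^N$ and both embeddings remain congruent to $f$ modulo $\m^N$. The new maps are injective by the dimension count in Proposition \ref{move}, and the preceding paragraph supplies the required equivalences.
\end{proof}

For holomorphic maps defined near a finite set $F\subset\C^n$, let $\equiv$ denote equality up to terms of order at least $N$ at each point of $F$, where $N\geq 2$ is fixed. We need the following case of \cite[Theorem 4.14]{AFKKZ}.

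\medskip
\noindent(J) \emph{If $\varphi$ is a holomorphic map to $\C^n$ defined near $F$, injective on $F$, and $\Jac\varphi\equiv1$, then $\varphi\equiv\alpha$ for a polynomial automorphism $\alpha$ of $\C^n$ with $\Jac\alpha=1$.}

\begin{lem}\label{jacobian}
Let $g$ be an embedding and let $\ell$ be a holomorphic function near $g(S)$. There is a holomorphic automorphism $\Phi$ of $\C^n$ such that $\Phi\circ g$ is an (algebraic) embedding and $\Jac\Phi\equiv e^\ell$ at $g(S)$.
\end{lem}

\begin{proof}
Write $\ell=\ell_1+\ell_2$, where neither summand has a critical point in $g(S)$. If $\Phi_1$ solves the problem for $(g,\ell_1)$ and $\Phi_2$ solves it for $(\Phi_1\circ g,\ell_2\circ\Phi_1^{-1})$, then $\Phi_2\circ\Phi_1$ solves it for $(g,\ell)$. So assume that $d\ell$ vanishes nowhere on $g(S)$.

Then $\ell$ is the first component of a map with Jacobian $1$ near $g(S)$: complete $\ell$ to local coordinates $y_1=\ell,y_2,\ldots,y_n$, and replace $y_n$ by a primitive of $1/\Jac y$ with respect to $y_n$. Suitable constants of integration make this map injective on $g(S)$. Take two further points on each $d$-dimensional component of $g(X)$, and define the map near them by general translations. Let $\alpha$ be given by (J). Replacing $(g,\ell)$ by $(\alpha\circ g,\ell\circ\alpha^{-1})$, we may assume that $\ell$ is the first coordinate $z_1$ and that $g_1$ is nonconstant on every $d$-dimensional component of $X$.

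Let $p$ be the projection of $g$ along a general vector $c$ of the hyperplane $H=\{z_1=0\}$, and write $g=(p,u)$ in coordinates with $w_1=z_1$. The points at infinity of $g(X)$ form a set of dimension $d-1<n-2$. Hence the direction of $c$ is not among them, and $p$ is finite. The varieties
$$\{(x,y,t)\in X\times X\times\C:\ g_1(x)=g_1(y)\},\qquad\{\xi\in T(X\setminus S):\ dg_1(\xi)=0\}$$
have dimension at most $n-1$. So their maps $t(g(y)-g(x))$ and $dg(\xi)$ to $H$ have finite fibers over $c$. Thus $p$ satisfies (c), and (b) outside a finite set, and $\dim_\C M_p<\infty$.

Let $q$ be the characteristic polynomial of $w_1$ on $M_p$, so that $q(p_1)u=r(p)$ for some $r\in A$. Write $e^t=a(t)+\lambda(t)q(t)$, with $a$ a polynomial and $\lambda$ entire. The automorphism
$$\Phi(w,\zeta)=\bigl(w,\ e^{w_1}\zeta-\lambda(w_1)r(w)\bigr)$$
has Jacobian $e^{z_1}$. Moreover $\Phi\circ g=(p,\,a(p_1)u)$ is a finite morphism, and hence an embedding.
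\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
Let $f$ and $g$ be embeddings of $X=X_1$, and let $N$ be given for $f$ by Proposition \ref{close}. Choose a polynomial map $\varphi:\C^n\to\C^n$ with $f=\varphi\circ g$. Since $\dim T_sX=n$ for $s\in S$, the Jacobian of $\varphi$ does not vanish on $g(S)$. By Lemma \ref{jacobian} there is a holomorphic automorphism $\Phi$ such that $\Phi\circ g$ is an embedding and $\Jac\Phi\equiv\Jac\varphi$ at $g(S)$. By (J) there is a polynomial automorphism $\beta$ with $\beta\equiv\varphi\circ\Phi^{-1}$ at $\Phi(g(S))$. The embeddings $\beta\circ\Phi\circ g$ and $f$ have the same $(N-1)$-jets at the points of $S$, that is, they are congruent modulo $\m^N$. By Proposition \ref{close}, $g\sim\beta\circ\Phi\circ g\sim f$.
\end{proof}

\end{document}
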